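# When Do the Commutative and Noncommutative Descriptions of D-strings Agree?

Claude

*Autonomous unpublished manuscript*

## Abstract

The U(N) gauge field on a stack of D-strings can be described as an ordinary gauge field or, through D-instanton matrices $X^1,X^2$, as a noncommutative one. We determine the relation between the two at finite $\theta$, for rapidly decreasing fields of any size. Two fields correspond when their Wilson lines along all infinite straight lines are equal. On the noncommutative side these Wilson lines are scattering matrices of the operators $k\cdot X$. The correspondence is a bijection from all commutative gauge orbits onto those noncommutative orbits for which $Z+\zeta Z^\dagger$, with $Z=X^1-iX^2$, has no eigenvector for $|\zeta|\le1$. It solves the Seiberg–Witten equation, and smooth rapidly decreasing solutions of that equation reach no other noncommutative field. Its abelian part is the formula of Liu, Okawa and Ooguri, which we show is not one-to-one outside this range.

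## 1 Introduction

A D-brane with a constant magnetic field can be assembled from infinitely many lower dimensional branes, so its gauge field has both a commutative and a noncommutative description. Ishibashi [1] (see also Cornalba [2]) traced the two descriptions to two ways of fixing reparametrization invariance. For U(1), in the semiclassical approximation, he obtained an explicit relation between them. On a two dimensional worldvolume it reads

$$\big(1-\theta F_{12}(X)\big)\det\frac{\partial X^i}{\partial P^j}=1,\qquad X^i=P^i+\theta\epsilon^{ij}\hat A_j(P).\tag{1}$$

He left open whether an arbitrary field can be brought to the noncommutative gauge.

Seiberg and Witten [3] expressed the equivalence as a differential equation in $\theta$, and the map is known for U(N) to all orders as a formal series [4,5]. Liu [6] conjectured a closed formula for the commutative U(1) field strength in terms of $\mathrm{Tr}\,e^{ik\cdot X}$, which was established in [7]. That formula gives only the abelian part, and Hashimoto and Ooguri [8] asked for the rest. It is also known that the map must fail along topologically nontrivial gauge transformations [9]. These works do not determine which noncommutative fields have a commutative description, or whether the correspondence is one-to-one.

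We answer both questions for two noncommutative directions, for every $N$ and $\theta$, with no smallness assumption. The Seiberg–Witten equation turns out to have a Lax pair in two dimensions, and its conserved quantities are the straight Wilson lines.

In section 2 we state the result and set up a linear problem with a spectral parameter. In section 3 we solve this problem in both pictures and compare the solutions. Section 4 discusses what remains open.

For commutative fields, the linear problem is that of the nonabelian Radon transform. Novikov [10] solved it for small fields. Holomorphic solutions for large fields on compact domains are due to Eskin and Ralston [11] and to Bohr and Paternain [12], and uniqueness for compactly supported fields is proved in [13]. Reconstructing a connection by factorizing a Hermitian metric is a twistor method, used in [12,14]. Dressing transformations appear for transparent connections in [15] and for noncommutative solitons in [16]. What we add is the solution of the noncommutative problem and the comparison between different values of $\theta$.

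## 2 D-strings from D-instantons

### 2.1 Wilson lines and the result

Let $[P^1,P^2]=i\theta$ on $L^2(\mathbb R)\otimes\mathbb C^N$. We identify operators with their Weyl symbols, so that $P^i=x^i$. **Juxtaposition denotes the Moyal product**, and $u\cdot v$ denotes the pointwise product. We allow $\theta=0$, which is the commutative theory, and we drop the hats.

Let $\mathcal S$ be the matrix-valued Schwartz functions on $\mathbb R^2$. Let $\mathcal T$ be the smooth functions whose derivatives are all $O(|x|^m)$ for a single $m$. We use the following standard facts [17]. The space $\mathcal T$ is an algebra and $\mathcal S$ is an ideal in it, with estimates uniform for bounded $\theta$. For fixed symbols,

$$\partial_\theta(uv)=\tfrac i2\epsilon^{kl}\,\partial_ku\,\partial_lv .\tag{2}$$

For $\theta>0$, $\mathcal T$ acts on the space $\mathcal H$ of Schwartz vectors, and $\mathcal S$ consists of the operators with Schwartz kernel.

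A *gauge field* is a pair of Hermitian $A_1,A_2\in\mathcal S$. We put $D_i=\partial_i-iA_i$, $F_{ij}=i[D_i,D_j]$ and $F=F_{12}$. Gauge transformations are the unitary elements of $1+\mathcal S$. For $\theta>0$ the D-instanton matrices $X^i=x^i+\theta\epsilon^{ij}A_j$ satisfy

$$X^iu-ux^i=i\theta\epsilon^{ij}D_ju,\qquad [X^1,X^2]=i\theta(1+\theta F).$$

For an angle $\varphi$, put

$$\lambda=x^1\cos\varphi+x^2\sin\varphi,\qquad t=-x^1\sin\varphi+x^2\cos\varphi,\qquad X_\varphi=\lambda+\theta A_t .$$

If $u\in\mathcal T$ and $\partial_tu\in\mathcal S$, the limits $u_\pm(\lambda)=\lim_{t\to\pm\infty}u$ exist. Suppose there is a unitary $W\in\mathcal T$ with

$$D_tW=0,\qquad W_-=1 .\tag{3}$$

It is then unique, and we call $S(\varphi,\lambda)=W_+(\lambda)\in U(N)$ the *Wilson line*. It is gauge invariant. For $\theta=0$ it is $\mathrm P\exp i\int A_t\,dt$. For $\theta>0$, eq. (3) says $X_\varphi W=W\lambda$, so $W$ is a wave operator and $S$ is the inverse of the usual scattering matrix of $X_\varphi$.

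Put $Z=X^1-iX^2$. We call a noncommutative field **regular** if

$$M(\zeta)=Z+\zeta Z^\dagger\quad\text{has no eigenvector in }\mathcal H\text{ for any }|\zeta|\le1 .$$

Every commutative field counts as regular. Regular fields with the same Wilson lines are called *partners*.

The Seiberg–Witten equation, with an arbitrary infinitesimal gauge transformation $\Lambda=\Lambda^\dagger\in\mathcal S$ included, is

$$\partial_\theta A_i=a_i+D_i\Lambda,\qquad a_i=-\tfrac14\epsilon^{kl}\{A_k,\partial_lA_i+F_{li}\}.\tag{4}$$

By a solution we mean one with $A_i$ and $\Lambda$ smooth in $\theta$ with values in $\mathcal S$.

**Theorem.**

**(a)** *A regular field has Wilson lines, and has a partner at every $\theta\ge0$, unique up to gauge transformations. Hence equality of Wilson lines is a bijection between all commutative gauge orbits and the regular noncommutative orbits.*

**(b)** *The partners of a commutative field can be chosen to form a solution of (4) on $[0,\infty)$. Every solution on an interval $[0,\theta_1]$ consists of partners of its initial value. Hence a noncommutative field is reached from a commutative one if and only if it is regular.*

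**(c)** *A field for which $1+\theta F$ is a strictly positive operator is regular. The matrices of a regular field and the field strength $F^{\rm c}$ of its commutative partner satisfy*

$$\mathrm{Tr}\big(e^{ik\cdot X}-e^{ik\cdot P}\big)=-\frac1{2\pi}\int e^{ik\cdot x}\,\mathrm{tr}\,F^{\rm c}(x)\,d^2x .\tag{5}$$

**(d)** *For every commutative field and every $\theta>0$ there is a family of mutually inequivalent irregular fields, with four real parameters, which have the same Wilson lines and also satisfy (5).*

### 2.2 The linear problem

Let $\mathbb D$ be the closed unit disc. For $\zeta\in\mathbb D$ define

$$z=x^1-ix^2,\qquad w=z+\zeta\bar z,\qquad d=\partial_{\bar z}-\zeta\partial_z,\qquad \alpha=-i(A_{\bar z}-\zeta A_z).$$

Then $dw=0$, $M=w-2\theta\alpha$ and $Mu-uw=-2\theta(d+\alpha)u$. We study the equation

$$(d+\alpha)\psi=0 .\tag{6}$$

For $\zeta=re^{-2i\varphi}$ one has $d=\frac12e^{-i\varphi}[(1-r)\partial_\lambda-i(1+r)\partial_t]$. On the unit circle, therefore, $d+\alpha=-ie^{-i\varphi}D_t$ and $M=2e^{-i\varphi}X_\varphi$.

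Let $\Omega$ be the intersection of $\mathbb D$ with an open disc. Write $\mathcal A(\Omega)$, $\mathcal S(\Omega)$ and $\mathcal T(\Omega)$ for families in $\mathbb C$, $\mathcal S$ and $\mathcal T$ that are smooth on $\Omega$ and holomorphic in its interior. In $\mathcal T(\Omega)$ the growth exponent may depend on the order of the $\zeta$-derivative. Put

$$\mathcal C(\Omega)=\{u\in\mathcal T(\Omega):\ du\in\mathcal S(\Omega)\}.$$

This is an algebra for every $\theta$. The comparison between the two pictures rests on the fact that, modulo $\mathcal S$, its product does not depend on $\theta$.

**Lemma 1.** *If $u,v\in\mathcal C(\Omega)$, then $uv-u\cdot v\in\mathcal S(\Omega)$. On the circle the same holds whenever $u,v\in\mathcal T$ and $\partial_tu,\partial_tv\in\mathcal S$, and then $(uv)_\pm=u_\pm\cdot v_\pm$.*

*Proof.* The right side of (2) is a constant multiple of $\partial_zu\,dv-du\,\partial_zv$. Each term has a Schwartz factor. Integrate over $\theta$. ∎

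Let $G$ be convolution with $1/\pi w$, which inverts $d$ for $|\zeta|<1$. After a Fourier transformation $\lambda\to\kappa$, the operator $d$ is a multiple of $\partial_t-\kappa\frac{1-r}{1+r}$. The decaying Green function of the latter is bounded by 1. It is retarded for $\kappa<0$ and advanced for $\kappa>0$. Hence, uniformly in $\zeta$,

$$|\widetilde{Gf}(\kappa,t)|\le2\int|\tilde f(\kappa,t')|\,dt' .\tag{7}$$

The operator $G$ commutes with derivatives, and $\partial_\zeta G=[\bar z\,\cdot\,,G]\,\partial_z$. Together with (7), this shows that $G$ maps $\mathcal S(\Omega)$ into $\mathcal C(\Omega)$, the boundary included. On the circle, $(Gf)_+$ and $(Gf)_-$ are square integrable and extend to bounded holomorphic functions on the lower and upper half $\lambda$-plane respectively.

By Liouville's theorem, each $u\in\mathcal C(\Omega)$ has a unique decomposition

$$u=p(w)+Gf,\qquad f=du,\tag{8}$$

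where $p$ is a polynomial with coefficients in $\mathcal A(\Omega)$. At a single point $\zeta_0$, let $\mathcal C(\zeta_0)$ be the algebra of functions of the form (8).

For $|\zeta_0|=1$ we have the following criterion. *A function $u\in\mathcal T$ with $\partial_tu\in\mathcal S$ lies in $\mathcal C(\zeta_0)$ if $u_+$ and $u_-$ extend holomorphically, with polynomial growth, to the lower and upper half plane respectively.* Indeed, $u-G\,du$ is then an entire function of $\lambda$ of polynomial growth.

To (8) we attach the formal Laurent series

$$\sigma(u)=p(w)+\frac1\pi\sum_{j\ge0}w^{-j-1}\int w^j\cdot f\,d^2x .$$

Its degree is called the *order* of $u$. For $|\zeta|<1$ it is the expansion of $u$ at infinity. So $\sigma$ is multiplicative, by Lemma 1 in the interior and by continuity on the circle. At an interior point its kernel is $\mathcal S$, and by Borel's lemma every Laurent series occurs.

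**Lemma 2.** *Let $|\zeta_0|<1$, $u\in\mathcal C(\zeta_0)$ and $\det\sigma(u)\ne0$. Put $\nu=\deg\det\sigma(u)$. For $\theta=0$, $\nu$ is the winding number of $\det u$ at infinity in the $w$-plane. For $\theta>0$, $u$ is Fredholm on $\mathcal H$ with index $-\nu$.*

*Proof.* The first statement is clear. For the second, $u$ is invertible modulo $\mathcal S$, so the index is a homomorphism $GL_N(\mathbb C((1/w)))\to\mathbb Z$. It vanishes on elementary matrices and on diagonal matrices whose entries have degree zero, since these have roots of every order. Finally, $[w^\dagger,w]=2\theta(1-|\zeta_0|^2)>0$, so the scalar $w$ is a creation operator and has index $-1$. ∎

In the next lemma, "small" means lying in a fixed neighbourhood of $0$ in $\mathcal S$ for each $\zeta$. The neighbourhood is uniform for bounded $\theta$, and all the objects constructed depend smoothly on parameters, including $\theta$.

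**Lemma 3.**

(i) *If $k\in\mathcal S$ and left multiplication by $1+k$ is invertible on $L^2(\mathbb R^2)$, then $(1+k)^{-1}\in1+\mathcal S$.*

(ii) *If $f\in\mathcal S(\Omega)$ is small, then $1+Gf$ is invertible in $\mathcal C(\Omega)$.*

(iii) *If $\alpha\in\mathcal S(\Omega)$ is small, then (6) has an invertible solution in $\mathcal C(\Omega)$.*

*Proof.* (i) Left multiplication by $k$ has norm at most a constant times $\|\tilde k\|_{L^1}$. Its commutators with $\partial_i$ and with $x^i\cdot$ are left multiplications by derivatives of $k$. All iterated commutators of the inverse are therefore bounded, so the inverse preserves $\mathcal S$.

(ii) The pointwise inverse lies in $\mathcal C(\Omega)$. By Lemma 1, its Moyal products with $1+Gf$ have the form $1+k$ with $k$ small. Apply (i).

(iii) Put $\psi=1+Gf$. The equation becomes

$$(1+K)f=-\alpha,\qquad Kf=\alpha\,Gf .$$

Use the norm $\|f\|_*=\|f\|_2+\sum_i\|x^if\|_2$. After the Fourier transformation in $\lambda$, left multiplication by $t$ is multiplication by $t+\theta\kappa/2$. Eq. (7) and the Schwarz inequality therefore give $\|(t+i)^{-1}Gf\|_2\le C\|f\|_*$. Writing $Kf=[\alpha(t+i)]\,[(t+i)^{-1}Gf]$, we obtain for every polynomial $q(x)$

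$$\|q\,Kf\|_2\le C_q(\alpha)\,\|f\|_*,\tag{9}$$

where $C_q$ is a Schwartz seminorm. Thus $K$ is a contraction for small $\alpha$.

Differentiating the equation and using (9) shows inductively that every $q\,\partial^\beta f$ is in $L^2$. Since $x^i\cdot f=x^if-\frac{i\theta}2\epsilon^{ij}\partial_jf$, this means $f\in\mathcal S$. The same estimates bound $(1+K)^{-1}$ on $\mathcal S$ uniformly, and differentiation in the parameters gives smoothness. Finally $f$ is small, so (ii) applies. ∎

## 3 Worldvolume Theory

Our first aim is the following.

**Proposition.** *A field is regular if and only if (6) has a solution that is invertible in $\mathcal C(\mathbb D)$.*

The "if" part is immediate, because then $M=\psi w\psi^{-1}$ on $\mathcal H$ and $w$ has no eigenvector. For the converse, we first construct a solution $\psi_0$ that is invertible in $\mathcal C(\zeta_0)$, at each single point $\zeta_0$.

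### 3.1 D-string Picture

Let $\theta=0$.

**Interior points.** Since $\alpha$ decreases rapidly, (6) defines a holomorphic vector bundle on the $w$-sphere. By the Birkhoff–Grothendieck theorem it is a sum of line bundles. So it has a holomorphic frame $\psi_0$ over the plane which, near infinity, is a smooth invertible matrix times $\mathrm{diag}(w^{n_j})$. Both $\psi_0$ and $\psi_0^{-1}$ lie in $\mathcal C(\zeta_0)$.

**Boundary points.** Eq. (3) is an ordinary differential equation, and $S-1$ is a Schwartz function of $\lambda$. Birkhoff's factorization of smooth loops [18, Theorem 8.1.2] gives

$$S=c_+\cdot\mathrm{diag}\Big(\frac{\lambda+i}{\lambda-i}\Big)^{n_j}\cdot c_-^{-1}.$$

Here $c_+$ and $c_-$ are holomorphic and invertible on the closed lower and upper half planes respectively, including infinity. Put $\Psi_\pm=c_\pm\cdot\mathrm{diag}(\lambda\mp i)^{-n_j}$ and

$$\psi_0=W\,\Psi_-(\lambda).\tag{10}$$

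Then $(\psi_0)_\pm=\Psi_\pm$. By the criterion of section 2.2, $\psi_0$ and its inverse lie in $\mathcal C(\zeta_0)$.

### 3.2 D-instanton Picture

Now let $\theta>0$ and let the field be regular.

**Boundary points.** It suffices to construct $W$, since (10) then applies unchanged. Represent $\lambda$ by multiplication. Then $V=\theta A_t$ has a Schwartz kernel $v(\lambda,\mu)$. Put $R_\mu=(\lambda-\mu+i0)^{-1}$. On the Sobolev space $H^1$, the operator $VR_\mu$ is compact, is continuous in $\mu$, and tends to zero as $|\mu|\to\infty$.

Suppose that $(1+VR_\mu)f=0$. Then $f\in\mathcal H$, and $\langle R_\mu f,f\rangle=-\langle R_\mu f,VR_\mu f\rangle$ is real. Its imaginary part is $\pm\pi|f(\mu)|^2$, so $f(\mu)=0$ and $R_\mu f\in\mathcal H$. This vector is annihilated by $X_\varphi-\mu$, so regularity gives $f=0$.

Hence $\tau(\cdot,\mu)=(1+VR_\mu)^{-1}v(\cdot,\mu)$ exists for all $\mu$. Differentiating this equation shows that $\tau$ is a Schwartz kernel. The operator $W$ with kernel

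$$\delta(\lambda-\mu)-\frac{\tau(\lambda,\mu)}{\lambda-\mu+i0}$$

satisfies $X_\varphi W=W\lambda$. Its symbol is $1$ plus the integral of a Schwartz function from $t=-\infty$, so (3) holds.

It remains to prove unitarity. The symbol $W^\dagger W$ is independent of $t$, so it equals $1$, and $S$ is unitary. Then $1-WW^\dagger$ has vanishing limits and lies in $\mathcal S$. It is a projector of finite rank commuting with $X_\varphi$, and so it vanishes by regularity.

**Interior points.** Here $\partial_iG$ is bounded on $L^2$. So $K$ gains one derivative in addition to the weights in (9), and it is compact for $\|\cdot\|_*$. It follows that $1+K$ is Fredholm of index zero, also on $\mathcal S$.

Let $E_n$ be the space of column solutions of (6) in $\mathcal C(\zeta_0)$ of order at most $n$. By (8), for $n\ge-1$ it is the kernel of a Fredholm operator of index $N(n+1)$. Thus

$$N(n+1)\le\dim E_n<\infty.\tag{11}$$

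Right multiplication by $w$ preserves solutions. If the finite dimensional space of Schwartz solutions were nonzero, it would contain some $u\neq 0$ with $uw=cu$. Then $Mu=cu$, contradicting regularity. So $\sigma$ is injective on solutions.

Let $L_n\subset\mathbb C^N$ be the space of coefficients of $w^n$ of elements of $E_n$. These spaces increase with $n$, and $\dim E_n=\sum_{j\le n}\dim L_j$. By (11), $L_n=0$ for very negative $n$ and $L_n=\mathbb C^N$ for large $n$. Choose $N$ solutions, of orders $n_j$, whose leading coefficients form a basis adapted to this flag. Let $\psi_0$ be the matrix with these columns. For large $n$,

$$\dim E_n=N(n+1)-\sum_jn_j,\qquad\deg\det\sigma(\psi_0)=\sum_jn_j .$$

By (11) and Lemma 2, $\psi_0$ has nonnegative index. Its kernel in $\mathcal H$ is finite dimensional, and it is invariant under $w$ because $\psi_0w=M\psi_0$. Since $w$ has no eigenvector, the kernel is zero. So $\psi_0$ is bijective. Its inverse differs from a parametrix by an element of $\mathcal S$, and therefore lies in $\mathcal C(\zeta_0)$.

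### 3.3 Solutions on the Whole Disc

We now complete the proof of the Proposition, for all $\theta\ge0$ at once.

**Local solutions.** Let $m$ bound the orders of $\psi_0$ and $\chi_0=\psi_0^{-1}$. We extend both to families $\psi,\chi\in\mathcal C(\mathbb D)$ whose Laurent coefficients down to $w^{-m}$ are independent of $\zeta$. To do this, keep $p$ fixed in (8) and add to $f$ a term $\sum_jc_j(\zeta)e_j$ that keeps the required moments constant. Here $e_j\in\mathcal S$ is chosen with $\int z^a\cdot\bar z^b\cdot e_j=\delta_{aj}\delta_{b0}$ for $a+b\le m$.

Then $\chi\psi$ and $\psi\chi$ have the form $1+Gf$ with $f(\zeta_0)=0$. By Lemma 3(ii), $\psi$ is invertible near $\zeta_0$. The Schwartz family $\alpha'=\psi^{-1}(d+\alpha)\psi$ vanishes at $\zeta_0$, so it is small nearby. Multiplying $\psi$ on the right by the solution that Lemma 3(iii) gives for $\alpha'$, we obtain an invertible solution of (6) near $\zeta_0$.

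Finitely many such solutions $\psi_i$ cover $\mathbb D$. From now on let $m$ bound the orders of all the $\psi_i^{\pm1}$. Locally, every column solution is $\psi_ip$ with $p$ a polynomial in $w$.

**Gluing.** We use two known results.

- Holomorphic vector bundles on $\mathbb D$ that are smooth up to the boundary are trivial, and surjections between them split. This follows by extending the $\bar\partial$-operator to a larger open disc and applying the Oka–Grauert principle. In particular, the maximal ideals of $\mathcal A=\mathcal A(\mathbb D)$ are the points of $\mathbb D$.
- For any commutative ring $\mathcal A$, a finitely generated projective $\mathcal A[w]$-module that becomes free after inverting one monic polynomial is free (Quillen [19]).

Put $s=\sigma(\psi_i)$, and let $[\ ]_+$ denote the polynomial part. On polynomials of degree at most $2m$, consider the map

$$p\mapsto[s^{-1}(sp)_{\le m}]_+ ,$$

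where the subscript discards powers above $w^m$. It is a projector onto those $p$ for which $\psi_ip$ has order at most $m$. So the solutions of order at most $m$ form a vector bundle on $\mathbb D$.

The solution $\psi_i[s^{-1}w^m]_+$ has leading term $w^m1$, so taking the coefficient of $w^m$ is a surjection of bundles. Splitting it gives a global square solution $\psi_\circ$ with leading term $w^m1$. The same argument applies to rows satisfying $d\chi=\chi\alpha$ and gives $\chi_\circ$.

For any two global square solutions $\psi'$ and $\chi'$ of these equations, $q=\chi'\psi'$ is a matrix over $\mathcal A[w]$. Writing $\psi'=\psi_ip$ and $\chi'=p'\psi_i^{-1}$ locally gives

$$\psi'\,\mathrm{adj}(q)\,\chi'=\psi_i\,(\det q)\,\psi_i^{-1}.\tag{12}$$

Let $I\subset\mathcal A[w]$ be the ideal generated by all these determinants. It contains the monic polynomial $\delta=\det(\chi_\circ\psi_\circ)$, so $\mathcal A[w]/I$ is a finitely generated $\mathcal A$-module. For each $\zeta_0$, triviality of the bundles lets us choose $\psi'=\psi_i$ and $\chi'=\psi_i^{-1}$ at $\zeta_0$, and then $\det q=1$ there. By Nakayama's lemma, $I=\mathcal A[w]$. Eq. (12) now yields

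$$1=\sum_a\psi'_a\,r_a\,\chi'_a\tag{13}$$

with matrices $r_a$ over $\mathcal A[w]$.

Eq. (13) is a dual basis for the $\mathcal A[w]$-module of global column solutions. That module is therefore finitely generated and projective. By (12), the columns of $\psi_\circ$ are a basis once $\delta$ is inverted. Quillen's theorem shows that the module is free of rank $N$.

Let the columns of $\psi$ be a basis. Eq. (13) gives a row solution $\chi$ with $\psi\chi=1$. Then $\psi(\chi\psi)=\psi$, and freeness gives $\chi\psi=1$. This proves the Proposition. ∎

### 3.4 Relation between the Two Pictures

Let $\psi$ be the solution just constructed for a regular field. On the circle, $h=\psi^\dagger\psi$ is independent of $t$, and

$$h=\psi_\pm^\dagger\cdot\psi_\pm,\qquad W=\psi\,\psi_-^{-1},\qquad S=\psi_+\cdot\psi_-^{-1}.\tag{14}$$

The partner at another value $\theta'$ is obtained by factorizing the *same* function $h$ with the new product. We need the following version of Birkhoff's theorem.

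**Lemma 4.** *Let $H(\zeta)\in1+\mathcal S$ be positive, invertible and smooth on the circle. Then $H=g^\dagger g$ with $g,g^{-1}\in1+\mathcal S(\mathbb D)$. The factor $g$ can be chosen smoothly in parameters, including $\theta$.*

*Proof.* Let $\Pi_+$ project $L^2(S^1\times\mathbb R^2)$ onto the nonnegative powers of $\zeta$. The Toeplitz operator $\Pi_+H$ is positive and invertible on the range of $\Pi_+$. Its iterated commutators with $\partial_\varphi$, $\partial_i$ and $x^i\cdot$ are bounded, so its inverse preserves $\mathcal S(\mathbb D)$. Hence there is $u\in1+\mathcal S(\mathbb D)$ such that $v=Hu$ has no positive modes and has zero mode $1$.

The function $c=u^\dagger Hu=u^\dagger v$ is Hermitian and has no positive modes, so it is independent of $\zeta$. If $c\xi=0$, then $u\xi=0$ and $v\xi=0$ on the circle, which forces $\xi=0$. Being $1$ plus a compact operator, $c$ is invertible. (For $\theta=0$ this argument is applied at each $x$.)

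Thus $u$ is invertible, and $u^{-1}=c^{-1}v^\dagger$ is holomorphic. Take $g=c^{1/2}u^{-1}$. Lemma 3(i) and the Cauchy integral for the square root show that $c^{\pm1/2}\in1+\mathcal S$. ∎

**Step 1: restoring invertibility.** We find $\psi'$ that is invertible in $\mathcal C(\mathbb D)$ for the $\theta'$-product and satisfies $\psi'-\psi\in\mathcal S(\mathbb D)$. Let $\chi$ be the inverse of $\psi$ for the old product. By Lemma 1 it is an inverse modulo $\mathcal S$ for the new one. By Lemma 2, $\deg\det\sigma(\psi)=0$ at $\zeta=0$.

If $\theta'=0$, the matrix $\psi(\zeta,x)$ is invertible for large $|x|$. On a large circle in the plane it defines a loop in $GL_N(\mathcal A)$. Scaling $\zeta\to0$ deforms this to a loop in $GL_N(\mathbb C)$ of winding number zero. The loop is therefore contractible, and changing $\psi$ inside a bounded region makes it invertible everywhere.

If $\theta'>0$, write $\psi\chi=1-k$. Choose a projector $\Pi$ onto finitely many oscillator levels such that $\|(1-\Pi)k\|<\frac12$ on $\mathbb D$. Put

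$$u=(1-\Pi)\psi,\qquad v=\chi\,\big(1-(1-\Pi)k\big)^{-1}(1-\Pi).$$

Then $uv=1-\Pi$, and $Q=1-vu$ is an idempotent in $\mathcal S(\mathbb D)$. The index of $\psi$ vanishes by Lemma 2, so $Q$ and $\Pi$ have equal rank. The ranges of $Q$ form a trivial bundle. Choose a holomorphic isomorphism $J$ from it to the range of $\Pi$. Then $\psi'=u+JQ$ has the inverse $v+J^{-1}\Pi$.

**Step 2: restoring reality.** With the $\theta'$-product, put

$$H=(\psi'^\dagger)^{-1}\,h\,\psi'^{-1}.$$

It is positive and invertible by (14). Since $\psi'_\pm=\psi_\pm$, Lemma 1 gives $H_\pm=1$, and so $H\in1+\mathcal S$. Factorize $H=g^\dagger g$ and put $\hat\psi=g\psi'$. Then

$$\hat\psi-\psi\in\mathcal S(\mathbb D),\qquad\hat\psi^\dagger\hat\psi=h,\qquad\hat\alpha:=-(d\hat\psi)\,\hat\psi^{-1}\in\mathcal S(\mathbb D).\tag{15}$$

Because $\partial_th=0$, the function $(\partial_t\hat\psi)\hat\psi^{-1}$ is anti-Hermitian on the circle. This says $\hat\alpha=\zeta\hat\alpha^\dagger$ there. Comparing Fourier modes gives $\hat\alpha=\hat\alpha_0+\zeta\hat\alpha_0^\dagger$. So $\hat\alpha$ comes from a gauge field, namely

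$$\hat A_{\bar z}=-i\,(\partial_{\bar z}\hat\psi)\,\hat\psi^{-1}\big|_{\zeta=0}.\tag{16}$$

This field is regular by the Proposition. Its Wilson lines equal $S$ by (14) and (15). Eqs. (15) and (16) are the exact U(N) relation between the two descriptions, and they apply in both directions.

**Step 3: uniqueness.** Let two regular fields at the same $\theta$ have solutions $\psi_1,\psi_2$ and equal Wilson lines. Then $U=W_1W_2^\dagger$ is unitary, lies in $1+\mathcal S$, and intertwines the two operators $D_t$.

Write $\psi_1^{-1}\psi_2=p+Gf$. Equality of the Wilson lines means that the two limits of this function agree, so $(Gf)_+=(Gf)_-$. These have Fourier transforms supported on opposite half lines, so both vanish. By (14),

$$U=\psi_1\,p\,\psi_2^{-1},$$

which extends holomorphically to the disc. Exchanging the two fields shows that $U^\dagger$ does too. So $U$ is independent of $\zeta$, and it is a gauge transformation between the two fields. This proves (a). ∎

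### 3.5 The Seiberg–Witten Equation

The usual Seiberg–Witten variation of a fundamental matter field (see [5]) is

$$B\psi=-\tfrac14\epsilon^{kl}A_k(\partial_l\psi+D_l\psi).$$

For arbitrary smooth families, write $\partial_\theta\psi=B\psi+Y$ and $\partial_\theta A_i=a_i+e_i$. Then

$$\partial_\theta(D_i\psi)=\big(B+\tfrac12F\big)D_i\psi+D_iY-ie_i\psi,\tag{17}$$

$$\partial_\theta(\psi^\dagger\psi)=\tfrac i2\epsilon^{kl}(D_k\psi)^\dagger D_l\psi+\psi^\dagger Y+Y^\dagger\psi .\tag{18}$$

Eq. (18) follows by expanding both sides and using (2). For (17), eq. (2) gives

$$\partial_\theta(D_i\psi)=D_i(B\psi+Y)-i(a_i+e_i)\psi+\tfrac12\epsilon^{kl}\partial_kA_i\,\partial_l\psi .$$

In the commutator $[D_i,B]$, use $[D_i,A_k]=F_{ik}+\partial_kA_i$. The terms with a derivative of $A_i$ outside $F$ cancel. What remains besides $BD_i\psi+D_iY-ie_i\psi$ is $-\frac12\epsilon^{kl}F_{ik}D_l\psi$, which in two dimensions equals $\frac12FD_i\psi$. Thus $d+\alpha$ and $\partial_\theta-B$ form a Lax pair.

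**The partners solve (4).** Let $\hat\psi$ satisfy (15) at some $\theta_0\ge0$. By Lemmas 1 and 3(i), the same symbol is invertible for nearby $\theta$. Step 2 then gives a local family $\hat\psi(\theta)$ that satisfies (15) and is smooth in $\theta$.

On an overlap, the ratio of two such families is holomorphic in $\zeta$ and unitary on the circle. It is therefore a gauge transformation, smooth in $\theta$. Rescaling $x$ identifies the gauge groups for all $\theta>0$, so this transformation can be prolonged smoothly. The local families then patch to one on $[0,\infty)$.

For this family $Y\in\mathcal S(\mathbb D)$ and $\partial_\theta h=0$. On the circle, the first term of (18) vanishes because $D_t\hat\psi=0$. So $Y\hat\psi^{-1}$ is holomorphic in the disc and anti-Hermitian on the circle. It must equal $i\Lambda$, with $\Lambda$ Hermitian and independent of $\zeta$. Eq. (17) then gives $e_t=D_t\Lambda$ for every direction $\varphi$, which is (4).

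**There are no other solutions.** Let $A(\theta)$ solve (4) on $[0,\theta_1]$. We show that the set of $\theta$ at which $A(\theta)$ is a partner of $A(0)$ is open and closed.

Suppose that $\theta_0$ belongs to this set, with solution $\psi$. For nearby $\theta$, the family $\psi^{-1}(d+\alpha(\theta))\psi$ is small. By Lemma 3 and the Proposition, $A(\theta)$ is regular and $W$ is smooth in $\theta$. By (17), the function

$$Y'=\partial_\theta W-BW-i\Lambda W$$

satisfies $D_tY'=0$, and $Y'_-=0$. Hence $Y'=0$, and $\partial_\theta S=Y'_+=0$. So the set is open.

Now let $\theta_n\to\theta_*>0$ within the set. Let $g_n$ be the gauge transformation from the smooth family of partners $A'(\theta_n)$ to $A(\theta_n)$. It obeys

$$\partial_ig_n=i(A_ig_n-g_nA'_i).$$

Since $g_n$ is unitary, induction bounds all its derivatives in operator norm. These derivatives are proportional to iterated commutators with the $P^i$, so the right side is bounded in $\mathcal S$. Integrating from infinity shows that $g_n-1$ is bounded in $\mathcal S$. A subsequence converges to a gauge transformation from $A'(\theta_*)$ to $A(\theta_*)$. So the set is closed, which proves (b). ∎

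### 3.6 The Abelian Part and Irregular Fields

**Proof of (c).** We have

$$[M^\dagger,M]=2\theta(1-|\zeta|^2)(1+\theta F).$$

In an eigenvector of $M$, the left side has nonpositive expectation value. If $1+\theta F>0$, this excludes eigenvectors for $|\zeta|<1$. In an eigenvector of $X_\varphi$, the expectation value of $[X^1,X^2]$ vanishes, which excludes $|\zeta|=1$.

For (5) we use the formulas of Krein and Birman–Krein for the trace class perturbation $V=\theta A_t$ [20]. In our conventions they read

$$\mathrm{Tr}\big(e^{i\kappa X_\varphi}-e^{i\kappa\lambda}\big)=i\kappa\int e^{i\kappa\mu}\xi(\mu)\,d\mu,\qquad\det S=e^{2\pi i\xi}.$$

Here $-\pi\xi(\mu)$ is the argument of $\det(1+VR_\mu)$. By section 3.2, this determinant is continuous, never vanishes, and tends to $1$ at infinity. So $\xi$ is continuous and vanishes at infinity.

The commutative partner $A^{\rm c}$ has $\det S=\exp i\int\mathrm{tr}A^{\rm c}_t\,dt$. Therefore $2\pi\xi=\int\mathrm{tr}A^{\rm c}_t\,dt$, and integration by parts gives (5). ∎

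Eq. (5) is the two dimensional formula of [6,7]. If for $N=1$ the trace is replaced by $\int d^2P/2\pi\theta$, it becomes Ishibashi's relation (1). That relation breaks down where $1-\theta F^{\rm c}$ vanishes, whereas the exact correspondence has no singularity there. The answer to the question left open in [1] is therefore asymmetric. Every rapidly decreasing commutative field on the plane has a noncommutative description, but the converse fails, as we now show.

**Proof of (d).** Take a regular field, and choose $|\zeta_0|<1$ and $w_0\in\mathbb C$. Since $w^\dagger$ has coherent eigenvectors and $M=\psi w\psi^{-1}$, there is a unit vector $\eta\in\mathcal H$ with $M(\zeta_0)^\dagger\eta=\bar w_0\eta$. Put

$$\Pi=|\eta\rangle\langle\eta|,\qquad b=\frac{\zeta-\zeta_0}{1-\bar\zeta_0\zeta},\qquad U=1-\Pi+b^{-1}\Pi,\qquad M'=UMU^{-1}.$$

The possible pole of $M'$ at $\zeta_0$ cancels because $\Pi M(\zeta_0)(1-\Pi)=0$. So $M'-w\in\mathcal S(\mathbb D)$. On the circle $U$ is unitary, so $M'=\zeta M'^\dagger$ there. As in Step 2, $M'=Z'+\zeta Z'^\dagger$ for a new gauge field.

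The new field has $W'=UW$, and so it has the same Wilson lines. The left side of (5) is also unchanged, because $X'_\varphi=UX_\varphi U^\dagger$ and $U-1$ has rank at most one.

For $\zeta\ne\zeta_0$, $M'$ is similar to $M$ and has no eigenvector. At $\zeta_0$ it is block triangular. Its diagonal blocks are $w_0\Pi$ and the restriction of $M(\zeta_0)$ to $\eta^\perp$, so its only eigenvector is $\eta$, with eigenvalue $w_0$. The new field is therefore irregular, and $(\zeta_0,w_0)$ is a gauge invariant of it. ∎

As an example, take $N=1$, start from the vacuum $Z=\sqrt{2\theta}\,a^\dagger$, and choose $\zeta_0=w_0=0$. The result is

$$Z'=\sqrt{2\theta}\,\big(a^\dagger-|1\rangle\langle0|+|0\rangle\langle1|\big).$$

This field is not flat, since $\langle0|1+\theta F|0\rangle=-1$. Yet $\mathrm{Tr}(e^{ik\cdot X'}-e^{ik\cdot P})=0$ for all $k$. The formula of [6,7] assigns to it the same smooth commutative field as to the vacuum.

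## 4 Discussions

We have found that the straight Wilson lines carry the whole relation between the two descriptions of the D-string gauge field, including its nonabelian part. The commutative theory is equivalent to the regular part of the noncommutative theory. The rest contains configurations that no straight Wilson line can distinguish from regular ones. The examples in (d) differ from a regular field by a Schwartz function, so they have neither extra flux nor singular behaviour at infinity.

The result has definite limits. It concerns classical gauge fields on a two dimensional worldvolume, without transverse scalars, and we have not compared actions or boundary states. In higher dimensions with only $\theta^{12}\ne0$, the equation for $A_1,A_2$ closes at each fixed value of the other coordinates, so the theorem applies to these components plane by plane. For $\theta$ of higher rank, the term $\theta^{kl}F_{ik}D_l\psi$ behind (17) is no longer proportional to $D_i\psi$, and our method does not apply.

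We have also not classified the irregular fields. It is natural to conjecture that every field for which no $X_\varphi$ has an eigenvector arises from a regular one by finitely many of the transformations of section 3.6.
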